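\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\eg}{eg}

\title{Finding surfaces in simplicial complexes of bounded treewidth\\
by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a simplicial complex with $n$ simplices whose Hasse diagram has treewidth $k$. Black, Blaser, Nayyeri and V{\aa}gset showed that $2^{O(k\log k)}n^{O(1)}$ time suffices to decide whether $K$ contains a given connected surface with a prescribed boundary, or a surface with prescribed boundary, total genus and number of components. They also showed that the exponential-time hypothesis gives a matching lower bound for the second problem, even when the genus is left free. We give short proofs of these results. Our algorithm only counts the connected components of seven auxiliary graphs, and it has a single recurrence. Our reduction is the product of a graph with a circle.
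\end{abstract}

\section{Introduction}

It is easy to tell whether a simplicial complex is a surface, and which one: inspect the vertex links, test orientability, and compute the Euler characteristic. It is much harder to tell whether a complex \emph{contains} a given surface. Already for the 2-sphere, this problem is NP-hard~\cite{ivanov} and W[1]-hard with respect to the size of the solution~\cite{bckp}.

Black, Blaser, Nayyeri and V{\aa}gset~\cite{bbnv} studied the problem with the treewidth of the Hasse diagram as the parameter, and obtained matching upper and lower bounds. Both halves of their proof are long. In this paper we replace each half by a short argument.

\subsection{Subsurface Recognition Problems}

The following problems were posed in~\cite{bbnv}. In each of them, the input includes a simplicial complex $K$ and a possibly empty subcomplex $B$. We ask whether some subcomplex $S\subseteq K$ is a surface with boundary $B$ and has the stated property.

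\begin{problem}[\textsc{Subsurface Recognition}, SR]
$S$ is homeomorphic to a given surface $M$.
\end{problem}

\begin{problem}[\textsc{Connected Subsurface Recognition}, c-SR]
$S$ is homeomorphic to a given connected surface $M$.
\end{problem}

\begin{problem}[\textsc{Sum-of-Genus Subsurface Recognition}, SoG]
$S$ has $c$ connected components and total genus $g$, for given integers $c\ge1$ and $g\ge0$.
\end{problem}

\begin{problem}[\textsc{Subsurface Packing}, SP]
$S$ has $c$ connected components, for a given integer $c\ge1$.
\end{problem}

\subsection{Our Results}

Let $n$ be the number of simplices of $K$ and $k$ the treewidth of its Hasse diagram. We reprove both parts of the main result of~\cite{bbnv}.
\begin{itemize}
\item The problems c-SR, SoG and SP have deterministic $2^{O(k\log k)}n^{O(1)}$-time algorithms (Theorem~\ref{thm:upper}).
\item Under the Exponential Time Hypothesis (ETH), none of SR, SoG and SP has a $2^{o(k\log k)}n^{O(1)}$-time algorithm, even if $k$ is the width of a nice path decomposition supplied with the input (Theorem~\ref{thm:lower}).
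\end{itemize}

The algorithm of~\cite{bbnv} stores partial surfaces as annotated cell complexes. It needs a calculus of moves on these complexes, a case analysis for deleting edges and vertices, two kinds of dummy edges, and a proof that links can still be tested after the deletions. Our algorithm tests no topological condition until it reaches the root of the decomposition, where it reads the answer from seven integers.

The reduction of~\cite{bbnv} uses gadgets with singular points, and assembles them by induction along a path decomposition to keep the width small. Ours uses six triangles for each edge of a graph, and the complex does not depend on the decomposition.

In the main text we do not optimize the factor $n^{O(1)}$. Appendix~\ref{app:time}, which the two theorems do not need, shows that the same recurrence also meets the explicit polynomial factors stated in~\cite{bbnv} for the three algorithms. See Table~\ref{tab:bounds}.

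\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Problem & c-SR & SoG & SP\\ \hline
Black et al.~\cite{bbnv} & $gbn=O(n^3)$ & $gbcn=O(n^4)$ & $cn=O(n^2)$\\ \hline
Appendix~\ref{app:time} & $(g+b+1)n=O(n^2)$ & $(g+b+1)cn=O(n^3)$ & $cn=O(n^2)$\\ \hline
\end{tabular}
\caption{The factor multiplying $2^{O(k\log k)}$ in the running time. The surface sought has total genus $g$, $b$ boundary cycles and $c$ components.}
\label{tab:bounds}
\end{table}

\subsection{Related Work}

\paragraph*{Tree Decompositions and Simplicial Complexes}
The closest work is~\cite{bbnv}, and we know of no other proof of its results. We keep two of its ideas. One is that closing a bag under taking faces costs only a constant factor. The other is to turn disjoint cycles into disjoint tori and then apply the cycle packing lower bound of Cygan et al.~\cite{cutcount}. Elsewhere in computational topology, Burton and Downey~\cite{bd} proved a version of Courcelle's theorem for triangulations. Philip and V{\aa}gset~\cite{pv} recently obtained bounds of the form $2^{\Theta(k\log k)}$ for optimal Morse matchings, again with a reduction that is built bag by bag.

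\paragraph*{Counting Components}
Our tools are classical. Counting components by storing a partition of each separator is a standard technique~\cite[Chapter~7]{book}. Andrzejak~\cite{andrzejak} and Noble~\cite{noble} used it for the Tutte polynomial. Describing a surface through the components of associated graphs is familiar from graph-encoded maps~\cite{lins} and ribbon graphs~\cite{br}, and our orientability test is the usual orientation double cover. The tree on which we compute is a branch decomposition in the sense of Robertson and Seymour~\cite{rs}. What we add is the observation that every condition in c-SR, SoG and SP, including the condition of being a surface, can be expressed by a fixed number of such counts.

\section{Background}

\subsection{Simplicial Complexes}

A \term{simplicial complex} is a finite family of nonempty finite sets, called \term{simplices}, that is closed under taking nonempty subsets, called \term{faces}. Simplices with one, two and three elements are \term{vertices}, \term{edges} and \term{triangles}. The \term{closure} of a set of simplices consists of all their faces. The \term{Hasse diagram} is the graph on the simplices that joins each simplex to its faces with one element fewer. In a 2-dimensional complex, the \term{link} of a vertex $u$ is the graph with a vertex $v$ for each edge $uv$ and an edge $vx$ for each triangle $uvx$.

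\subsection{Surfaces}
\label{sec:surfaces}

We use the following standard facts; see~\cite{gx}. A complex $S$ is a \term{surface}, possibly disconnected and with boundary, exactly when it is the closure of its triangles and every vertex link is a path or a cycle. Each edge then lies in one or two triangles. The edges that lie in one triangle form disjoint cycles, whose union is the \term{boundary}. A surface is \term{orientable} if its triangles can be oriented so that any two with a common edge induce opposite orientations on it.

The Euler characteristic $\chi(S)$ is the number of vertices and triangles minus the number of edges. If $S$ has $c$ components and $b$ boundary cycles, its \term{Euler genus} is
\[
\eg(S)=2c-b-\chi(S).
\]
The \term{total genus} is $\eg(S)/2$ if $S$ is orientable and $\eg(S)$ otherwise. This agrees with~\cite{bbnv}, where the genera of the components are added, and orientable components count double if some component is non-orientable. By the classification theorem, two connected surfaces are homeomorphic if and only if they agree in orientability, Euler characteristic and number of boundary cycles.

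\subsection{Tree Decompositions}

A \term{tree decomposition} of a graph assigns a \term{bag} of vertices to each node of a tree. Every edge must have both ends in one bag, and the bags containing any one vertex must form a nonempty subtree. It follows that the bags meeting any connected subgraph form a subtree. The \term{width} is the largest size of a bag minus one, and the \term{treewidth} is the least possible width. For a graph with $n$ vertices and treewidth $k$, a decomposition of width at most $5k+4$ can be found in $2^{O(k)}n$ time~\cite{approx}.

If the tree is a path, we speak of a \term{path decomposition}. It is \term{nice} if its end bags are empty and consecutive bags differ by one vertex. Any path decomposition can be made nice in polynomial time without increasing its width~\cite[Chapter~7]{book}.

\subsection{The Exponential Time Hypothesis}

The ETH~\cite{ipz} asserts that no algorithm solves 3-SAT in time subexponential in the number of variables. Recent preprints~\cite{claude,openai} report that it is false, which would make all lower bounds conditional on it vacuous. We make no use of these reports. Our reduction is unconditional, and we state Theorem~\ref{thm:lower} so that it has content in either case.

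\section{Algorithms}

\subsection{Overview of the Algorithms}

One algorithm solves c-SR, SoG and SP. It considers all sets of triangles, with a sign on each side of each triangle. In Section~\ref{sec:counts} we attach seven graphs to such a set. Their numbers of components tell us whether the set is a solution. In Section~\ref{sec:tree} we arrange the triangles in a binary tree with small separators, and in Section~\ref{sec:dp} we use this tree to list all values that the seven numbers can take together.

We first replace $K$ by the closure of its triangles. This loses no surface and does not increase the treewidth. We answer no if the new complex is empty, or if $B$ is not a (possibly empty) disjoint union of cycles in it. Let $b$ be the number of these cycles and $B_1$ the set of their edges.

\subsection{Surfaces and Component Counts}
\label{sec:counts}

A \term{signed complex} is the closure $\Sigma$ of a set of triangles of $K$, in which each triangle gives a sign $+$ or $-$ to each of its three edges. The only rule is that an edge of $B$ is never given the sign $-$.

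We associate seven graphs with $\Sigma$. To avoid confusion we call their vertices \term{points}. The first four graphs have no edges, so counting their components simply counts their points. The symbol on the left denotes the number of components.
\begin{itemize}
\item[$n_0$:] The points are the vertices of $\Sigma$.
\item[$n_1$:] The points are the edges of $\Sigma$ that are not in $B$.
\item[$n_2$:] The points are the triangles of $\Sigma$.
\item[$s$:] The points are the pairs $(e,\varepsilon)$ such that some triangle gives the sign $\varepsilon$ to the edge $e$.
\item[$\lambda$:] The points of the \term{link graph} are the oriented edges of $\Sigma$, two for each edge. We join $(u,v)$ to $(u,x)$ whenever $uvx$ is a triangle of $\Sigma$.
\item[$\kappa$:] The points of the \term{incidence graph} are the edges and triangles of $\Sigma$. We join each triangle to its three edges.
\item[$\omega$:] The points of the \term{orientation graph} are the oriented edges and oriented triangles of $\Sigma$, two for each edge and each triangle. We join an oriented triangle to one orientation of each of its edges: the induced one if the triangle gives the edge the sign $+$, and the opposite one otherwise.
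\end{itemize}
Write $N(\Sigma)=(n_0,n_1,n_2,s,\lambda,\kappa,\omega)$. We call $\Sigma$ \term{valid} if
\begin{equation}
\label{eq:valid}
3n_2=s=2n_1+|B_1| \qquad\text{and}\qquad \lambda=n_0 .
\end{equation}

\begin{lemma}
\label{lem:valid}
The closure of a set of triangles has a valid choice of signs if and only if it is a surface with boundary $B$.
\end{lemma}

\begin{proof}
The triangles give $3n_2$ signs in all. So $s\le 3n_2$, with equality exactly when no edge receives the same sign twice. Also $s\le 2n_1+|B_1|$, with equality exactly when every edge of $B$ receives $+$ and every other edge of $\Sigma$ receives both signs. The first two equations in~\eqref{eq:valid} therefore say the following: every edge of $B$ lies in exactly one triangle of $\Sigma$, and every other edge of $\Sigma$ lies in exactly two, which give it opposite signs.

The link graph is the disjoint union of the $n_0$ vertex links of $\Sigma$, none of which is empty. So $\lambda=n_0$ says that every link is connected.

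A surface with boundary $B$ meets these conditions once we choose opposite signs at each edge outside $B$. Conversely, suppose they hold. The degree of $v$ in the link of $u$ is the number of triangles containing $uv$, which is one or two. A connected graph with these degrees is a path or a cycle. Thus $\Sigma$ is a surface, and its boundary is $B$.
\end{proof}

\begin{lemma}
\label{lem:type}
A valid signed complex has $\kappa$ components and Euler characteristic $n_0-n_1-|B_1|+n_2$. It is orientable if and only if $\omega=2\kappa$.
\end{lemma}

\begin{proof}
Links are connected, so triangles with a common vertex lie in the same component of the incidence graph. This gives the number of components. The complex has $n_1+|B_1|$ edges, which gives the Euler characteristic.

Forgetting orientations makes the orientation graph a double cover of the incidence graph: each point has two lifts, and each adjacency lifts to two disjoint adjacencies. Hence one or two components lie over each component $C$ of the incidence graph. There are two exactly when we can choose one lift of each point of $C$ so that adjacent points have adjacent lifts.

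Suppose we have chosen orientations for the triangles of $C$. An edge of $B$ lies in one triangle, so it always has a suitable lift. Any other edge lies in two triangles that give it opposite signs. It has a lift adjacent to both exactly when they induce opposite orientations on it. Thus two components lie over $C$ if and only if the corresponding component of the surface is orientable.
\end{proof}

\subsection{A Binary Tree of Triangles}
\label{sec:tree}

Consider a rooted tree whose leaves are the triangles of $K$. For a node $t$, let $K_t$ be the closure of the triangles below $t$, where a leaf counts as below itself. Let $X_t$ consist of those simplices of $K_t$ that are also faces of a triangle not below $t$. Note that $X_t$ contains only vertices and edges. Put $w=35(k+1)$.

\begin{lemma}
\label{lem:tree}
In $2^{O(k)}n$ time we can find such a tree in which every inner node has two children and $|X_t|\le w$ for every node $t$.
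\end{lemma}

\begin{proof}
Compute a rooted tree decomposition of the Hasse diagram with bags of size at most $5(k+1)$. For each triangle $\tau$, attach a new leaf with bag $\{\tau\}$ to a node whose bag contains $\tau$, and identify $\tau$ with this leaf. Split nodes, copying their bags, until each has at most two children.

Let $\sigma$ be a common face of a triangle below $t$ and a triangle not below $t$. The simplices containing $\sigma$ induce a connected subgraph of the Hasse diagram, so the bags meeting this subgraph form a subtree. This subtree contains the leaves of both triangles, and hence contains $t$. Thus $\sigma$ is one of the at most seven faces of some simplex in the bag of $t$. This shows $|X_t|\le w$.

Finally, delete the nodes with no triangle below them, and contract each node that has only one child into that child. This creates no new sets $X_t$.
\end{proof}

We fix this tree. If $t$ has children $t'$ and $t''$, the definitions give
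\begin{equation}
\label{eq:sep}
K_{t'}\cap K_{t''}= X_{t'}\cap X_{t''},\qquad
X_t\cap K_{t'}\subseteq X_{t'},\qquad
X_t\cap K_{t''}\subseteq X_{t''}.
\end{equation}

\subsection{Dynamic Program}
\label{sec:dp}

Let $\Gamma(\Sigma)$ be the disjoint union of the seven graphs of $\Sigma$. Each of its points and adjacencies is witnessed by a single triangle together with the signs that this triangle gives. So if $\Sigma'$ and $\Sigma''$ have no common triangle, then
\[
\Gamma(\Sigma'\cup\Sigma'')=\Gamma(\Sigma')\cup\Gamma(\Sigma'').
\]
Every point is a simplex, perhaps with a sign or an orientation, and we say that it lies \term{on} that simplex. At most eight different points can lie on one simplex.

Let $\Sigma\subseteq K_t$ be a signed complex. Its \term{terminals} at $t$ are the points of $\Gamma(\Sigma)$ that lie on simplices of $X_t$. Its \term{pattern} $P_t(\Sigma)$ is the set of terminals, partitioned into blocks according to the components of $\Gamma(\Sigma)$. We compute the table
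\[
\D[t]=\bigl\{\,(P_t(\Sigma),N(\Sigma)) \;\big|\; \Sigma\subseteq K_t\text{ is a signed complex}\,\bigr\}.
\]
For patterns $P'$ and $P''$, let $P'\vee P''$ be the partition obtained by taking the blocks of both and merging intersecting blocks for as long as possible. Let $\|P\|\in\Z^7$ record how many blocks of $P$ belong to each of the seven graphs.

\begin{lemma}
\label{lem:join}
Let $t$ have children $t'$ and $t''$. Let $\Sigma'\subseteq K_{t'}$ and $\Sigma''\subseteq K_{t''}$ be signed complexes with patterns $P'=P_{t'}(\Sigma')$ and $P''=P_{t''}(\Sigma'')$, and let $\Sigma=\Sigma'\cup\Sigma''$. Then $P_t(\Sigma)$ is the restriction of $P'\vee P''$ to the points on $X_t$, and
\begin{equation}
\label{eq:rec}
N(\Sigma)=N(\Sigma')+N(\Sigma'')+\|P'\vee P''\|-\|P'\|-\|P''\|.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:sep}, a point common to $\Gamma(\Sigma')$ and $\Gamma(\Sigma'')$ is a terminal of both. Hence a component of either graph that has no terminal is also a component of the union. These components contribute $N(\Sigma')-\|P'\|+N(\Sigma'')-\|P''\|$.

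The other components of the two graphs correspond to the blocks of $P'$ and $P''$, and two of them intersect exactly when their blocks do. In the union they therefore form one component for each block of $P'\vee P''$. This proves~\eqref{eq:rec}. It also proves the claim about $P_t(\Sigma)$, because by~\eqref{eq:sep} every terminal of $\Sigma$ at $t$ is a terminal of $\Sigma'$ at $t'$ or of $\Sigma''$ at $t''$.
\end{proof}

\subsection{Running Time Analysis}

\begin{theorem}
\label{thm:upper}
Let $K$ be a simplicial complex with $n$ simplices whose Hasse diagram has treewidth $k$. Then c-SR, SoG and SP can be solved on $K$ deterministically in $2^{O(k\log k)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
At a leaf there are at most nine signed complexes, including the empty one, and we compute the table directly. At an inner node $t$, the signed complexes in $K_t$ are exactly the unions in Lemma~\ref{lem:join}. So we obtain $\D[t]$ by applying that lemma to every pair in $\D[t']\times\D[t'']$ and removing duplicates.

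A node has at most $8w$ possible terminals, and hence at most $(8w+1)^{8w}=2^{O(k\log k)}$ patterns. Each of the seven counts is at most $2n$. Every table therefore has at most $2^{O(k\log k)}n^7$ entries. As the tree has fewer than $2n$ nodes, all tables are computed in the claimed time.

At the root we have $K_t=K$. We keep the vectors that satisfy~\eqref{eq:valid}. By Lemmas~\ref{lem:valid} and~\ref{lem:type}, they yield exactly the triples
\[
(\text{number of components},\ \text{Euler characteristic},\ \text{orientability})
\]
of the surfaces in $K$ with boundary $B$. All of these surfaces have $b$ boundary cycles. By Section~\ref{sec:surfaces}, the triple thus determines the total genus, and for a connected surface it determines the homeomorphism type. This answers all three problems.
\end{proof}

\section{Lower Bounds}

We now prove the second part of the result. Its starting point is the \textsc{Cycle Packing} problem, which we recall below.

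\begin{theorem}
\label{thm:lower}
Suppose that SR, SoG or SP can be solved in $2^{o(k\log k)}n^{O(1)}$ time when $K$ is 2-dimensional, $B=\emptyset$, and a nice path decomposition of the Hasse diagram of width $k$ is given. Then \textsc{Cycle Packing} can be solved in $2^{o(p\log p)}|V|^{O(1)}$ time on graphs $(V,E)$ given with a path decomposition of width $p$. In particular, the ETH rules out such an algorithm for each of the three problems.
\end{theorem}

Treewidth is at most the width of any path decomposition, so the bound also holds when $k$ is the treewidth.

\subsection{Cycle Packing}

\begin{problem}[\textsc{Cycle Packing}]
Given an undirected graph $G=(V,E)$, a path decomposition of $G$ of width $p$, and an integer $\ell$, decide whether $G$ has $\ell$ vertex-disjoint cycles.
\end{problem}

\begin{theorem}[Cygan et al.~\cite{cutcount}]
\label{thm:cp}
If the ETH holds, then \textsc{Cycle Packing} has no $2^{o(p\log p)}|V|^{O(1)}$-time algorithm.
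\end{theorem}

Cygan et al.\ prove this for both directed and undirected graphs. Black et al.~\cite{bbnv} start from the directed version, so their vertex gadgets must force a surface to use one incoming and one outgoing edge. With the undirected version there is nothing to force, and a single circle can represent a vertex.

We may assume that $G$ is simple, since subdividing every edge twice adds at most two to the width. We may also assume that $G$ has an edge and that $1\le\ell\le|V|$.

\subsection{The Reduction}

The complex $Y$ is a triangulation of the product of $G$ with a circle. For each $v\in V$, take a \term{circle} $C_v$ with three vertices $v_i$ and three edges $v_iv_{i+1}$, where $i\in\Z/3\Z$. For each edge $uv\in E$, with its ends listed in an arbitrary fixed order, add the closure of the six triangles
\[
\sigma_i=u_iv_iv_{i+1},\qquad \tau_i=u_iu_{i+1}v_{i+1}\qquad(i\in\Z/3\Z).
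\]
We call this closure the \term{tube} of $uv$. It is the cylinder $uv\times S^1$, made of three squares that are each cut along a diagonal. Besides $C_u$ and $C_v$, it contains six triangles and the six edges $u_iv_i$ and $u_iv_{i+1}$. These twelve \term{private} simplices lie in no other tube. In total, $Y$ has $6|V|+12|E|$ simplices.

\subsection{Bounding the Pathwidth}

\begin{lemma}
\label{lem:width}
From a path decomposition of $G$ of width $p$, we can construct in polynomial time a nice path decomposition of the Hasse diagram of $Y$ of width at most $6p+17$.
\end{lemma}

\begin{proof}
Repeat bags so that each edge $uv$ of $G$ can be assigned its own bag containing $u$ and $v$. In every bag, replace each vertex $v$ by the six simplices of $C_v$. Then add the private simplices of each tube to the bag assigned to its edge.

Each simplex now occupies a nonempty interval of bags. Two adjacent simplices lie in a common circle or tube, and hence in a common bag. No bag has more than $6(p+1)+12$ elements. Finally, make the decomposition nice.
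\end{proof}

\subsection{Proof of Correctness}

\begin{lemma}
\label{lem:tori}
The surfaces without boundary in $Y$ are exactly the unions of the tubes over families of vertex-disjoint cycles of $G$. A family of $\ell$ cycles gives $\ell$ disjoint tori.
\end{lemma}

\begin{proof}
Let $S\subseteq Y$ be a surface without boundary, so that each edge of $Y$ lies in zero or two triangles of $S$. List the triangles of a tube in the cyclic order $\sigma_0,\tau_0,\sigma_1,\tau_1,\sigma_2,\tau_2$. Consecutive triangles share a private edge, which lies in no third triangle of $Y$. Hence $S$ contains all six triangles or none. So $S$ is the union of the tubes of some set $F\subseteq E$.

The edge $v_0v_1$ lies in exactly one triangle of each tube at $v$. Thus every vertex $v$ has degree zero or two in $F$, and $F$ is a union of vertex-disjoint cycles.

Conversely, the tubes over a cycle $C$ triangulate the torus $C\times S^1$, and vertex-disjoint cycles give disjoint tori.
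\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $K=Y$ and $B=\emptyset$. By Lemma~\ref{lem:tori}, each of the following has the answer yes if and only if $G$ has $\ell$ vertex-disjoint cycles:
\begin{itemize}
\item SP with $c=\ell$;
\item SoG with $c=g=\ell$;
\item SR with $M$ the disjoint union of $\ell$ tori.
\end{itemize}
These instances are built in polynomial time, and Lemma~\ref{lem:width} supplies a nice path decomposition of width $k\le 6p+17$. A running time of $2^{o(k\log k)}n^{O(1)}$ is therefore $2^{o(p\log p)}|V|^{O(1)}$. The last claim follows from Theorem~\ref{thm:cp}.
\end{proof}

\section{Conclusion}

The upper bounds of~\cite{bbnv} for c-SR, SoG and SP follow from one recurrence for counting components, and the lower bounds for SR, SoG and SP follow from multiplying a graph by a circle. These arguments do not settle the two questions raised there:
\begin{itemize}
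\item Is the dependence on $k$ optimal for c-SR? Our reduction needs surfaces with many components.
\item Is SR W[1]-hard with respect to $k$? Our seven counts do not record how the genus is divided among the components.
\end{itemize}

\appendix

\section{The Polynomial Factor}
\label{app:time}

We evaluate the recurrence~\eqref{eq:rec} more economically to obtain the bounds in Table~\ref{tab:bounds}. As usual, operations on integers of $O(\log n)$ bits take constant time.

\begin{theorem}
SoG can be solved in $2^{O(k\log k)}(g+b+1)cn$ time, c-SR for a surface of genus $g$ in $2^{O(k\log k)}(g+b+1)n$ time, and SP in $2^{O(k\log k)}cn$ time.
\end{theorem}

\begin{proof}
We treat SoG and c-SR together, taking $c=1$ for the latter. We may assume $g,c\le n$, as otherwise the answer is no. The sets $X_t$ are computed from the leaves upwards in $k^{O(1)}$ time per node, by storing with each simplex of $X_t$ the number of triangles below $t$ that contain it.

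\medskip\noindent\textbf{Storing fewer numbers.}
Let $\beta_t=|B_1\cap K_t|$. For a signed complex $\Sigma\subseteq K_t$, define
\begin{align*}
\delta&=(3n_2-s,\ \ 2n_1+\beta_t-s,\ \ \lambda-n_0),\\
\gamma&=2\kappa-(\lambda-n_1-\beta_t+n_2),\\
\nu&=2\kappa-\omega .
\end{align*}
At the root, $\Sigma$ is valid exactly when $\delta=0$. In that case it has $\kappa$ components and Euler genus $\gamma-b$, and it is orientable exactly when $\nu=0$. By~\eqref{eq:sep} we have $\beta_t=\beta_{t'}+\beta_{t''}-|B_1\cap X_{t'}\cap X_{t''}|$. So by~\eqref{eq:rec}, each of $\delta,\kappa,\gamma,\nu$ is the sum of its values at the two children plus a correction that depends only on $t$, $P'$ and $P''$. We may therefore store these quantities in place of $N(\Sigma)$.

The orientation graph is a double cover of the incidence graph for every signed complex, valid or not. Hence $\nu\ge0$, and $\nu>0$ exactly when the two lifts of some point are connected. This property persists when triangles are added. So it suffices to store one bit saying whether $\nu>0$. If the bit is set at a child, it is set at the parent, and otherwise the new $\nu$ equals the correction.

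\medskip\noindent\textbf{Bounding the numbers.}
Let $S$ be a solution with a valid choice of signs, and let $\Sigma$ be the signed complex formed by its triangles below $t$. We claim that
\begin{equation}
\label{eq:window}
\delta\in[0,2w]^3,\qquad 0\le\kappa\le c+w,\qquad 0\le\gamma\le 2g+b+2w .
\end{equation}
We use repeatedly that a simplex of $K_t\setminus X_t$ lies in the same triangles in $\Sigma$ as in $S$.

No edge receives a sign twice, so $3n_2-s=0$. The number $2n_1+\beta_t-s$ counts the edges of $\Sigma$ outside $B$ that receive only one sign, together with the edges of $B\cap K_t$ that receive none. All of these edges are in $X_t$. If the link of $u$ in $\Sigma$ is disconnected, then each of its components is a proper part of the connected link of $u$ in $S$. Each therefore contains a point $(u,v)$ with $uv\in X_t$, and so $0\le\lambda-n_0\le2w$. A component of the incidence graph of $\Sigma$ either contains an edge of $X_t$ or is a component of the incidence graph of $S$. Thus $\kappa\le c+w$.

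To bound $\gamma$, split each vertex of $\Sigma$ into one copy for each component of its link. The result is a surface $\widehat\Sigma$ with $\kappa$ components and Euler characteristic $\lambda-n_1-|B_1\cap\Sigma|+n_2$. If it has $\widehat b$ boundary cycles, then
\[
\gamma=\eg(\widehat\Sigma)+\widehat b+\bigl(\beta_t-|B_1\cap\Sigma|\bigr).
\]
All three terms are nonnegative, and the last is at most $w$. Each boundary cycle of $\widehat\Sigma$ is a cycle of $B$ or uses an edge of $X_t$, so $\widehat b\le b+w$. The natural map $\widehat\Sigma\to S$ identifies only boundary vertices, so after removing a collar of the boundary it embeds a copy of $\widehat\Sigma$ in $S$. Euler genus is the rank of the mod~2 intersection form on first homology, and so it cannot increase on passing to a subsurface. Hence $\eg(\widehat\Sigma)\le\eg(S)\le2g$. This proves~\eqref{eq:window}.

We discard all entries that violate~\eqref{eq:window}. Every remaining entry still comes from a signed complex, and by induction the entries of the parts of any solution are all retained. The answer at the root is therefore unchanged.

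\medskip\noindent\textbf{Combining the tables.}
Group the entries of a table by their pattern, their vector $\delta$ and their bit. There are $2^{O(k\log k)}$ groups. We store each as a set of pairs $(\kappa,\gamma)$ in a rectangular array with $A=O(w^2(g+b+1)c)$ cells. Combining a group at $t'$ with a group at $t''$ produces entries of a single group at $t$. Their pairs form a translate of the set of all sums of a pair from the first group and a pair from the second.

For two subsets of a rectangle with $a$ cells, this set of sums is the support of a product of two bivariate polynomials. It can be found in $a\log^{O(1)}(2a)$ time by fast multiplication~\cite[Chapter~8]{gg}. Let $m_t$ be the number of triangles below the child of $t$ that has fewer of them. At this child $\kappa,\gamma\le5m_t$, so its pairs lie in a subrectangle of the array with $a=O(m_t^2)$ cells. Cover the array of the other child by $O(A/a)$ translates of this subrectangle, and treat each separately. Two groups are then combined in time $A\log^{O(1)}(2m_t)=O(A\sqrt{m_t})$.

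For any $m\ge1$, at most $n/m$ inner nodes have $m_t\ge m$. Indeed, the nodes with at least $m$ triangles below them form a tree with at most $n/m$ leaves, and the nodes in question have two children in this tree. Summing over $m=1,2,4,\dots$ gives
\[
\sum_t\sqrt{m_t}\le\sum_{j\ge0}\frac{n}{2^j}\sqrt{2^{j+1}}=O(n).
\]
The total time is thus $2^{O(k\log k)}An=2^{O(k\log k)}(g+b+1)cn$. For SP we omit $\gamma$, and the same argument applies with $A=O(wc)$.
\end{proof}

\end{document}
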